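\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\h}{\hbar}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\gcal}{\mathcal{G}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\ical}{\mathcal{I}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\ucal}{\mathcal{U}}
\newcommand{\vcal}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{defn}[theo]{{\sc Definition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\numberwithin{equation}{section}

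\title[Supremum bounds for deformed eigenfunctions]{Supremum bounds for electric deformations of Schr\"odinger eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be a compact Riemannian manifold of dimension $n\ge2$, and let $\phi_\h$ be a normalized eigenfunction of $P_0=-\h^2\Delta_g+V$ with energy above $\max V$. Eswarathasan and Toth bounded the mean square of $\phi_\h^{(u)}=e^{-itP_u/\h}\phi_\h$ at a fixed point, for magnetic deformations $P_u$ and small $t$. We take $P_u=P_0+W_u$, where $W_u$ is a Gaussian electric potential of correlation length $\h^\beta$ and size $\h^{1-\beta/2}\log(1/\h)$. For every $\beta\in(0,1)$, $t\ne0$, $p<\infty$ and $\epsilon>0$ we prove that
$$\big(\E\|\phi_\h^{(u)}\|_{L^\infty(M)}^p\big)^{1/p}\le C\h^{-\frac{(n-1)(1-\beta)}2-\epsilon}.$$
The exponent is optimal for $\beta\ge1/2$. Taking $\beta$ near $1$ gives the supremum bound $\h^{-\epsilon}$ on every compact manifold, with a potential smaller than $\h^{1/2}$. We also extend the mean square upper bound to electric deformations that do not depend on $\h$, and show that the corresponding lower bound fails in general.
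\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $(M,g)$ be a compact Riemannian manifold without boundary, of dimension $n\ge2$, and let $P_0=-\h^2\Delta_g+V$ with $V\in C^\infty(M;\R)$. An $L^2$-normalized eigenfunction $\phi_\h$ whose eigenvalue stays in a compact subset of $(\max V,\infty)$ satisfies
\begin{equation}\label{universal}
\|\phi_\h\|_{L^\infty}=O(\h^{-\frac{n-1}2}),
\end{equation}
and this is attained on the sphere \cite{Ho1,KTZ}. When the classical flow is chaotic, the random wave model \cite{Ber} suggests much smaller values, and for hyperbolic surfaces Sarnak \cite{S} conjectured the bound $O(\h^{-\epsilon})$. A logarithmic gain is known in negative curvature \cite{Be}, and a power gain for Hecke eigenfunctions on arithmetic surfaces \cite{IS}.

Eswarathasan and Toth \cite{ET} proposed to embed $P_0$ in a family $P_u$ and to study
\begin{equation}\label{deform}
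\phi_\h^{(u)}=e^{-itP_u/\h}\phi_\h .
\end{equation}
These are eigenfunctions of the isospectral operators $Q_u=e^{-itP_u/\h}P_0e^{itP_u/\h}$. Their main theorem states that $\int|\phi_\h^{(u)}(x)|^2du\asymp1$, uniformly in $x$, for admissible magnetic families and small $t\neq0$. They left open the case of electric potentials. They also pointed out that their theorem does not control $\|\phi_\h^{(u)}\|_{L^\infty}$, because the supremum in $x$ stands outside the integral. Canzani, Jakobson and Toth \cite{CJT} proved the upper bound for metric deformations and raised the question of the higher even moments. Eswarathasan and Rivi\`ere \cite{ER} proved equidistribution in phase space under electric perturbations on hyperbolic surfaces.

The best supremum bound that we know for the functions (\ref{deform}) is due to Ingremeau and Vogel \cite{IV2}, building on \cite{IV1}. They assume that $M$ has negative curvature and that $V=0$. Their perturbation is a random pseudodifferential operator of size $\h^\alpha$ whose symbol oscillates at scale $\h^\beta$, with $\beta<\min(\alpha/2,2-2\alpha)$. They improve the exponent in (\ref{universal}) by at most $(n-1)\beta/2$. With the best parameters, and up to $\epsilon$, the gain is $1/7$ for $n=2$ and $2/9$ for $n=3$. On surfaces their bound is thus $\h^{-5/14-\epsilon}$.

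\subsection{Discussion of results}
We obtain the gain $(n-1)\beta/2$ in the whole range $0<\beta<1$, on every compact manifold, with a perturbation that is an ordinary potential. Fix $q\in C_0^\infty((-1,1))$ with $q\ge0$ and $q(0)>0$. Our deformation parameter $u$ is real white noise on $M$. Thus $\int f(y)\,u(dy)$ is a centered Gaussian of variance $\|f\|_{L^2}^2$, and the restrictions of $u$ to disjoint sets are independent.

\begin{defn}\label{potential}
For $\beta\in(0,1)$ put $\delta=\h^\beta$ and $\sigma=\log(1/\h)$. The electric deformation of $P_0$ at scale $\h^\beta$ is $P_u=P_0+W_u$, where
$$W_u(x)=\int_Mw_y(x)\,u(dy),\qquad w_y(x)=\sigma\h\,\delta^{-\frac{n+1}2}\,q\Big(\frac{d(x,y)^2}{\delta^2}\Big).$$
\end{defn}

The potential $W_u$ is smooth, and its standard deviation at each point is comparable to $\h^{1-\beta/2}\log(1/\h)$. Our main result is

\begin{theo}\label{main}
Let $\ical\subset(\max V,\infty)$ be a compact interval, and let $\beta\in(0,1)$, $t\ne0$, $1\le p<\infty$ and $\epsilon>0$. There are $C,\h_0>0$ such that
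\begin{equation}\label{mainbound}
\Big(\E\,\sup_{x\in M}|\phi_\h^{(u)}(x)|^p\Big)^{1/p}\le C\,\h^{-\frac{(n-1)(1-\beta)}2-\epsilon}
\end{equation}
for all $\h\in(0,\h_0]$ and all $L^2$-normalized eigenfunctions $\phi_\h$ of $P_0$ with eigenvalue $E\in\ical$. The same holds for all unit vectors in the range of $\one_{[E-\h,E+\h]}(P_0)$.
\end{theo}

For $\beta\ge1/2$ the exponent $(n-1)(1-\beta)/2$ cannot be lowered (Proposition \ref{sharp}). The model of \cite{IV2} differs from ours, but the two can be compared at equal strength. On a surface, a perturbation of size about $\h^{5/7}$ gives the exponent $5/14$ there, and $3/14$ here.

Now let $\beta$ be close to $1$. Markov's inequality, a union bound over $O(\h^{-n})$ eigenfunctions and the identity $Q_u-P_0=W_u-e^{-itP_u/\h}W_ue^{itP_u/\h}$ give

\begin{cor}\label{sarnak}
Let $\epsilon>0$ and $t\neq 0$, and take $\beta\in(0,1)$ with $(n-1)(1-\beta)<\epsilon$. Fix an orthonormal eigenbasis of $P_0$. With probability $1-O(\h^\infty)$ we have $\|W_u\|_{L^\infty}\le\h^{1/2}$ and $\|Q_u-P_0\|_{L^2\to L^2}\le2\h^{1/2}$, and every element of the basis with eigenvalue in $\ical$ satisfies
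$$\|\phi_\h^{(u)}\|_{L^\infty(M)}\le\h^{-\epsilon}.$$
\end{cor}

In particular, the restrictions of these eigenfunctions of $Q_u$ to any compact submanifold are $O(\h^{-\epsilon})$ in every $L^p$. No family $P_u$ with smooth coefficients independent of $\h$ can give Corollary \ref{sarnak} on the sphere; see Section \ref{examples}. For such families we prove the following mean square bound. It contains the upper bound of \cite[Theorem 1.2]{ET} and answers the question on electric potentials asked there. Let $p_0=|\xi|_g^2+V$, and let $\pi:T^*M\to M$ be the projection.

\begin{theo}\label{smooth}
Let $P_u=(\h d+i\omega_u)^*(\h d+i\omega_u)+V_u$. Here the real one-form $\omega_u$ and the real potential $V_u$ are independent of $\h$ and smooth in $(x,u)$, for $u$ near a closed ball $\mathcal B\subset\R^k$. Let $G_u^t$ be the Hamiltonian flow of $P_u$, and let $E,t\in\R$. Suppose that $u\mapsto\pi G_u^t(\rho)$ is a submersion on $\mathcal B$ for each $\rho\in p_0^{-1}(E)$. Then normalized eigenfunctions of $P_0$ with eigenvalue $E+o(1)$ satisfy
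$$\sup_{x\in M}\int_{\mathcal B}|\phi_\h^{(u)}(x)|^2\,du=O(1).$$
The hypothesis holds for all small $t\ne0$ if $u\mapsto\omega_u(x)$ is a submersion for every $x$. It also holds for all small $t\ne0$ if $\omega_u=0$ and $u\mapsto dV_u(x)$ is a submersion for every $x$.
\end{theo}

The lower bound stated in \cite[Theorem 1.2]{ET} does not hold for all eigenfunctions. A counterexample is given in Section \ref{examples}.

\begin{rem}
We do not reach the bound $\sqrt{\log(1/\h)}$ of the random wave model. Theorem \ref{main} does not cover energies $E\le\max V$, and we do not prove that it is optimal for $\beta<1/2$. As in \cite{ET,IV2}, the functions studied are eigenfunctions of $Q_u$, not of $P_u$.
\end{rem}

Some of our ingredients come from the theory of weakly disordered Schr\"odinger equations. Lemma \ref{dyson} adapts to manifolds the bound of Black, Drogin and Hern\'andez \cite{BDH}, who control the Dyson series through the noncommutative Khintchine inequality. Related bounds for random potentials on manifolds are in \cite{CMS}. The damping of the averaged propagator in Lemma \ref{damping} is the familiar loss term of the weak coupling limit \cite{EY}. Comparing the evolution with a product of independent short steps is an idea used in \cite{He}. The contribution of this paper is the passage from such $L^2$ approximations to pointwise bounds.

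Section \ref{motivation} explains the exponent and the plan of the proof. Section \ref{prelim} collects the semiclassical and Gaussian estimates that we need. Theorem \ref{main} is proved in Section \ref{proof} and Theorem \ref{smooth} in Section \ref{fixed}. Section \ref{examples} contains the examples.

\section{Motivation: counting collisions}\label{motivation}

This section is heuristic and is not used in the proofs. A wave that crosses a ball of radius $\delta$ acquires a random phase of size $\sigma\delta^{1/2}$. In unit time the variances add up to $\sigma^2$, so the unscattered part of the wave has size $e^{-c\sigma^2}=O(\h^\infty)$. Each collision changes the momentum by about $\h/\delta$. A narrow beam of unit mass should therefore spread over a tube of width $\h/\delta$. Its amplitude there is $(\delta/\h)^{(n-1)/2}$, as in (\ref{mainbound}).

The difficulty is that an error of size $\h^c$ in $L^2$ may have size $\h^{c-(n-1)/2}$ at a point, so a leading order approximation is not enough. For short times we write the propagator over an interval as $\gcal+\ecal$. Each term of $\gcal$ contains two consecutive collisions, which spread out any incoming wave, and $\|\ecal\|\le\h^c$. Over $K$ consecutive intervals, every term of the product contains a factor $\gcal$, except for one term of norm $\h^{cK}$.

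This argument needs independence, which is lost when a trajectory comes back to a place that it has visited. For long times we therefore use induction. We show that averaging over the noise in one small ball on the trajectory annihilates the wave, however often the ball is crossed. The fluctuation about this average is bounded by the Gaussian Poincar\'e inequality, in terms of the wave at earlier times.

\section{Semiclassical and Gaussian estimates}\label{prelim}

We use the semiclassical calculus as presented in \cite{Zw}. For a small $\kappa>0$ put
$$\tau=\h^\kappa,\qquad\mu=\tau^{-1}\max(\delta,\h/\delta),\qquad r=\tau^{-2}\mu,\qquad\eta=\tau^{-5}\h .$$
We take $\kappa$ so small that $r\le\tau^5$. Then
\begin{equation}\label{scales}
\max(\delta,\h/\delta)\le\tau^8,\qquad\h/\mu^2\le\tau^2,\qquad\h/(\delta\mu)\le\tau,\qquad\eta\le\mu .
\end{equation}
Constants may depend on $\kappa$, but \emph{the exponent $C$ in $\tau^{-C}$ never does}. All times lie in a fixed bounded interval, and unmarked norms are $L^2$ norms or operator norms.

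\subsection{The free propagator}
Fix a compact interval $\ical'\subset(\max V,\infty)$ with $\ical$ in its interior. Choose $\chi_0\in C_0^\infty((\max V,\infty);[0,1])$ equal to $1$ near $\ical'$, and put $\chi=\chi_0(P_0)$. Let $\hcal$ be the span of the eigenfunctions with eigenvalue in $\supp\chi_0$. It has dimension $O(\h^{-n})$, and on it each $C^k$ norm is at most a power of $\h^{-1}$ times the $L^2$ norm. Write $U_0(s)=e^{-isP_0/\h}$, and let $G^s$ be the flow of $p_0$.

For small $|s|$ and $j=1,2$, the kernel of $\chi^jU_0(s)$ is given locally, modulo $O(\h^\infty)$, by
\begin{equation}\label{wkb}
(2\pi\h)^{-n}\int e^{i(S(s,x,\xi)-\langle x',\xi\rangle)/\h}a(s,x,\xi;\h)\,d\xi .
\end{equation}
Here $S=\langle x,\xi\rangle-sp_0(x,\xi)+O(s^2)$, and $|\xi|\asymp1$ on $\supp a$ \cite[Chapter 10]{Zw}. We also use H\"ormander's theorem \cite{Ho2}: if $a$ is smooth and compactly supported in $\R^n\times\R^n$, and $\det\partial_z\partial_\xi\Phi\ne0$ on $\supp a$, then the operator with kernel $e^{i\Phi(z,\xi)/\h}a(z,\xi)$ has norm $O(\h^{n/2})$.

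\begin{lem}\label{free}
For $T>0$ small enough the following hold.

{\rm(i)} If $p_0(\rho)\in\supp\chi_0$ and $|s-s'|\le2T$, then $d(\pi G^s\rho,\pi G^{s'}\rho)\asymp|s-s'|$. For $|s|\le T$ the kernel (\ref{wkb}) is $O(\h^\infty)$ unless $|s|/C-\delta\le d(x,x')\le C|s|+\delta$.

{\rm(ii)} If $J$ is an interval of length at most $T$ and $B$ is a ball of radius $\ell$, then
$$\int_J\|\chi U_0(s)f\|_{L^2(B)}^2\,ds\le C\ell\,\|f\|^2 .$$

{\rm(iii)} Let $J,J'$ be intervals with $\h\le\ell\le s-s'\le T$ on $J\times J'$. For fixed $x,x'$, the operator $L^2(J')\to L^2(J)$ with kernel $(\chi^2U_0(s-s'))(x,x')$ has norm at most $C(\h\ell)^{-\frac{n-1}2}$.
\end{lem}

\begin{proof}
(i) The speed $2|\xi|$ is bounded above and below. Outside the stated range of distances, the $\xi$-gradient of the phase in (\ref{wkb}) is at least $c(|s|+\delta)$, while its higher $\xi$-derivatives are $O(|s|)$. Each integration by parts gains a factor $\h/\delta$.

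(ii) After a partition of unity we may assume that $\partial_{\xi_1}p_0\ne0$ on $\supp a$. For fixed $x_1$, the mixed Hessian of $S$ in $(s,x_2,\dots,x_n)$ and $\xi$ is then invertible. H\"ormander's theorem bounds the $L^2(ds\,dx_2\cdots dx_n)$ norm by $C\|f\|$. Now integrate over an interval of $x_1$ of length $C\ell$.

(iii) The operator is the restriction of a convolution. We split the convolution kernel smoothly into pieces $s\asymp\ell'$, with $\ell'$ dyadic between $\ell$ and $T$. The Fourier transform of a piece is an oscillatory integral in $(s,\xi)$. With $s=\ell's_1$, its phase is $\ell'(-s_1p_0(x,\xi)+O(\ell'))$ plus a linear function of $(s_1,\xi)$. The Hessian of $s_1p_0$ in these $n+1$ variables is invertible because $\xi\ne0$. Stationary phase gives the bound $C\h^{-n}\ell'(\h/\ell')^{\frac{n+1}2}=C(\h\ell')^{-\frac{n-1}2}$, which we sum over $\ell'$.
\end{proof}

\subsection{Gaussian estimates}
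Let $X,Y\ge0$ be random variables depending on $\h$ and on other parameters. We write $X\prec Y$ if $\PP(X>\h^{-\epsilon}Y)=O(\h^\infty)$ for each $\epsilon>0$, uniformly in the parameters. A vector or operator with norm $\prec Y$ is denoted by $O_\prec(Y)$. We write $X\equiv X'$ if $X-X'=O_\prec(\h^N)$ for all $N$.

The random quantities that we estimate have $L^p$ norms $O_p(\h^{-C})$, with $C$ independent of $p$. So if $Y$ is deterministic and at least a power of $\h$, then $X\prec Y$ is equivalent to $\|X\|_{L^p}=O(\h^{-\epsilon}Y)$ for all $p$ and $\epsilon$. Such bounds can be multiplied, integrated over parameters, passed through conditional expectations, and maximized over polynomially many parameter values. For example, pointwise Gaussian bounds and Sobolev embedding give
\begin{equation}\label{Wsize}
\|W_u\|_{C^k}\prec\h\,\delta^{-\frac12-k}.
\end{equation}
We use four standard inequalities, in which $2\le p<\infty$.

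\smallskip
(G1) If $Y_y$ are Hermitian $d\times d$ matrices and $v=\|\int Y_y^2dy\|$, then $\PP(\|\int Y_y\,u(dy)\|\ge s)\le2d\,e^{-s^2/2v}$ \cite[Theorem 4.1]{Tr}.

(G2) Matrix martingale differences satisfy $\|\sum_j d_j\|_p^2\le(p-1)\sum_j\|d_j\|_p^2$, where $\|d\|_p^p=\E\operatorname{tr}|d|^p$ \cite{RX}. Taking $p$ large, a sum of $L$ martingale differences on $\hcal$, each $O_\prec(\tau)$, is $O_\prec(L^{1/2}\tau)$.

(G3) A polynomial $Z$ of degree at most two in Gaussian variables, with values in a Hilbert space, satisfies $\|Z\|_{L^p}\le C_p\|Z\|_{L^2}$ \cite[Chapter 5]{J}.

(G4) Let $F$ be a smooth function of the matrix $\chi W_u\chi$, and let $\partial_yF$ be its derivative in the direction $\chi w_y\chi$. Let $\E_D$ denote integration over the restriction of $u$ to $D\subset M$. The Maurey--Pisier form of the Poincar\'e inequality \cite[Theorem 2.2]{Pi} gives
$$\|F-\E_DF\|_{L^p}\le C_p\Big\|\Big(\int_D|\partial_yF|^2dy\Big)^{1/2}\Big\|_{L^p}.$$

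\subsection{Cutoffs in phase space}
We give $T^*M$ the Sasaki metric. Let $\Sigma\subset p_0^{-1}(\ical')$ be any set, possibly depending on $\h$, and let $\mu\le\varrho\le\tau$. Choose a symbol $0\le a\le1$ with $|\partial^\gamma a|\le C_\gamma\mu^{-|\gamma|}$, equal to $1$ within distance $\varrho$ of $\Sigma$ and to $0$ beyond distance $\varrho+\mu$. Let $A(\varrho)$ be a self-adjoint quantization of $a$, compressed to $\hcal$. The compression changes it by $O(\h^\infty)$. By (\ref{scales}), the symbol calculus, Egorov's theorem and the sharp G\aa rding inequality apply to such symbols. In particular
\begin{equation}\label{norms}
\|A(\varrho)\|\le1+C\tau^2,\qquad\|1-A(\varrho)\|\le1+C\tau^2,
\end{equation}
and
\begin{equation}\label{support}
\one_{B(y,\delta)}\,\chi U_0(s)A(\varrho)\equiv0\qquad\text{if }d(y,\pi G^s\Sigma)\ge C\varrho .
\end{equation}
Define the nonnegative operators
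$$Y_y(s)=\h^{-1}U_0(-s)\,\chi w_y\chi\,U_0(s).$$
If $\varrho'\ge\varrho+2\mu$, then
\begin{equation}\label{jump}
(1-A(\varrho'))A(\varrho)\equiv0,\qquad(1-A(\varrho'))\,Y_y(s)\,A(\varrho)\equiv0 .
\end{equation}
For the second relation, Egorov's theorem reduces us to a product $\Op(a_1)w_y\Op(a_2)$ with $a_1,a_2$ disjointly supported. In a chart, the substitution $x=\delta\tilde x$, $\xi=\mu\tilde\xi$ turns this into a product in the standard calculus with parameter $\h/(\delta\mu)\le\tau$. All terms of its expansion vanish.

For fixed integers $k\ge1$ we write $A_k=A(kr)$.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The Dyson series and localization}
We work on $\hcal$ with
$$H=P_0+\chi W_u\chi,\qquad U(s)=e^{-isH/\h},\qquad\ucal(s,s')=U_0(-s)U(s-s')U_0(s').$$
Then $i\partial_s\ucal=Y(s)\ucal$, where $Y(s)=\int Y_y(s)\,u(dy)$. More generally, let $\Omega(s)\subset M$ be a deterministic measurable family of sets. Let $\ucal^\Omega$ be the unitary propagator generated by $Y^\Omega(s)=\int_{\Omega(s)}Y_y(s)\,u(dy)$. For $J=[s',s]$ we write $\ucal^\Omega(J)=\ucal^\Omega(s,s')$. Its Dyson series is $\sum_{k\ge0}X_k^\Omega(J)$, where $X_k^\Omega(J)$ is the time-ordered integral of $k$ factors $-iY^\Omega$. In particular
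$$X_1^\Omega(J)=-i\int Y_y^\Omega(J)\,u(dy),\qquad Y_y^\Omega(J)=\int_J\one_{\Omega(s)}(y)\,Y_y(s)\,ds\ge0 .$$

\begin{lem}\label{dyson}
If $|J|=O(\tau)$, then $\ucal^\Omega(J)=\sum_{k<N}X_k^\Omega(J)+O_\prec(|J|^{N/2})$ for each $N\ge1$.
\end{lem}

\begin{proof}
Put
\begin{equation}\label{mass}
m_{y,J}(f)=\int_J\|\chi U_0(s)f\|^2_{L^2(B(y,\delta))}ds,\qquad\text{so that}\quad\int m_{y,J}(f)\,dy\le C\delta^n|J|\,\|f\|^2 .
\end{equation}
The dual of Lemma \ref{free}(ii) gives $\|Y_y^\Omega(J)f\|^2\le C\sigma^2\delta^{-n}m_{y,J}(f)$. Hence $\|\int Y_y^\Omega(J)^2dy\|\le C\sigma^2|J|$, and (G1) yields $\|X_1^\Omega(J)\|\prec|J|^{1/2}$. It also yields $\|Y^\Omega(s)\|\prec\h^{-1}$.

Let $0<\epsilon<\kappa/4$, $m=\lceil2\log_2(1/\h)\rceil$ and $\epsilon_l=\h^{-\epsilon}(2^{-l}|J|)^{1/2}$. With probability $1-O(\h^\infty)$, every dyadic subinterval $J'$ of generation $l\le m$ satisfies $\|X_1^\Omega(J')\|\le\epsilon_l$, and those of generation $m$ satisfy $\int_{J'}\|Y^\Omega\|\le\epsilon_m$. We work on this event.

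Let $\ucal_\zeta$ be generated by $\zeta Y^\Omega$, where $\zeta$ is complex and $|\zeta|=((2m+1)\epsilon_0)^{-1}$. Put $\vartheta_l=|\zeta|\epsilon_l$. Let $R_l$ be the maximum of $\|\ucal_\zeta(J')-1-\zeta X_1^\Omega(J')\|$ over generation $l$. Then $R_m\le\vartheta_m^2$. Multiplying the propagators over the two halves of an interval gives
$$R_{l-1}\le2R_l+(\vartheta_l+R_l)^2 .$$
Since $\vartheta_{l-1}^2=2\vartheta_l^2$, downward induction gives $R_l\le(2(m-l)+1)\vartheta_l^2\le\vartheta_l$. Thus $\|\ucal_\zeta(J)\|\le3$. Cauchy's estimate in $\zeta$ shows that $\|X_k^\Omega(J)\|\le3((2m+1)\epsilon_0)^k$ for all $k$. We sum this over $k\ge N$.
\end{proof}

\begin{lem}\label{local}
For every $\Sigma$, every $\Omega$ and every fixed $k$,
\begin{equation}\label{local1}
(1-A_{k+1})\,\ucal^\Omega(s,s')A_k\equiv0 .
\end{equation}
If each $\Omega(s)$ contains the $C_kr$-neighborhood of $\pi G^s\Sigma$, with $C_k$ large, then $\ucal^\Omega(s,s')A_k\equiv\ucal(s,s')A_k$ and $A_k\ucal^\Omega(s,s')\equiv A_k\ucal(s,s')$.
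\end{lem}

\begin{proof}
Write $\ucal^\Omega(s,s')=\ucal_L\cdots\ucal_1$, with $L=O(1/\tau)$ steps of length at most $\tau$. Fix $N$ and let $A^{(l)}=A(kr+2N(l+1)\mu)$. By (G3), relation (\ref{jump}) also holds with $Y^\Omega(s)$ in place of $Y_y(s)$. Lemma \ref{dyson} then gives $(1-A^{(l)})\ucal_lA^{(l-1)}=O_\prec(\tau^{N/2})$. By (\ref{norms}), the numbers $d_l=\|(1-A^{(l)})\ucal_l\cdots\ucal_1A_k\|$ satisfy
$$d_0\equiv0,\qquad d_l\le(1+C\tau^2)d_{l-1}+O_\prec(\tau^{N/2}).$$
So $d_L\prec\tau^{N/2-1}$. Moreover $NL\mu=O(\tau r)$, whence $(1-A_{k+1})A^{(L)}\equiv0$. As $N$ is arbitrary, (\ref{local1}) follows.

Under the further hypothesis, (\ref{support}) gives $(Y(s)-Y^\Omega(s))A_{k+1}\equiv0$. Duhamel's formula and (\ref{local1}) give the first relation, and the second follows by taking adjoints.
\end{proof}

We can now replace $P_u$ by $H$. Take $\Sigma=p_0^{-1}(E)$, so that $\phi_\h\equiv A_1\phi_\h$. Then $U(s)\phi_\h\equiv U_0(s)A_2\,\ucal(s,0)\phi_\h$. As in (\ref{jump}), we have $(W_u-\chi W_u\chi)U_0(s)A_2\equiv0$. Duhamel's formula gives
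\begin{equation}\label{truncate}
\phi_\h^{(u)}\equiv U(t)\phi_\h
\end{equation}
in $L^2$. By (\ref{Wsize}) and elliptic regularity for powers of $P_u$, every Sobolev norm of either side has moments bounded by a power of $\h^{-1}$. By interpolation, (\ref{truncate}) also holds in $L^\infty$.

\subsection{Energy windows and packets}
For real $\psi\in C_0^\infty(\R)$ and $\lambda\in\R$, put $\psi_\lambda=\psi((H-\lambda)/\eta)$. By Fourier inversion,
\begin{equation}\label{fourier}
\psi_\lambda=\int\alpha(s)U(s)\,ds\equiv\int_{|s|\le\tau^4}\alpha(s)U(s)\,ds,
\end{equation}
where $\alpha$ is deterministic and $\|\alpha\|_{L^1}=O(1)$. We write $\tilde\psi$ for another such function equal to $1$ near $\supp\psi$, and $\tilde\alpha$ for its kernel in (\ref{fourier}).

A \emph{packet} at $\rho=(x,\xi)$, of energy $p_0(\rho)\in\ical'$, is a function $b=\chi b_0$, where in normal coordinates centered at $x$
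$$b_0(y)=(2\pi\h)^{-n}\int e^{i\langle y,\xi'\rangle/\h}\,a\Big(\frac{\xi'-\xi}r\Big)d\xi' .$$
Here $a$ ranges over a bounded subset of $C_0^\infty(\{|\xi'|<1/2\})$, and $b_0$ is cut off smoothly to the chart. We have $\|b_0\|^2=O((r/\h)^n)$, and $b_0=O(\h^\infty)$ outside $B(x,\h/(\tau r))$.

\begin{lem}\label{windows}
Uniformly for $\lambda$ in bounded sets, the following hold.

{\rm(i)} $\one_{\{|P_0-\lambda|\ge\tau r\}}\psi_\lambda\equiv0$.

{\rm(ii)} $\|\one_B\chi\psi_\lambda\|\prec\tau^{-5/2}\ell^{1/2}$ for balls $B$ of radius $\ell$, and $\|\psi_\lambda b\|\prec\tau^{-3}(r/\h)^{\frac{n-1}2}$ for packets $b$.

{\rm(iii)} $\|\psi_\lambda\phi_\h\|\prec\langle(\lambda-E)/\eta\rangle^{-1}$.
\end{lem}

\begin{proof}
(i) By (\ref{Wsize}), $\|\ad_{P_0}^j(\chi W_u\chi)\|\prec(\h/\delta)^{j+1}\le\mu^{j+1}$. Write
$$(P_0-\lambda)^k\psi_\lambda=(P_0-\lambda)^{k-1}(H-\lambda)\psi_\lambda-(P_0-\lambda)^{k-1}\chi W_u\chi\,\psi_\lambda,$$
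and commute $\chi W_u\chi$ to the left. Since $\eta\le\mu$, induction on $k$, for all $\psi$ at once, gives $\|(P_0-\lambda)^k\psi_\lambda\|\prec\mu^k$. This proves (i), because $\mu/(\tau r)=\tau$.

(ii) Let $\Lambda=\langle(P_0-\lambda)/\eta\rangle^{1/2}$. We claim that
\begin{equation}\label{weights}
\|\Lambda\psi_\lambda\|\prec1,\qquad\|\one_B\chi\Lambda^{-1}\|^2\le C\sigma\tau^{-5}\ell .
\end{equation}
The spectral theorem gives
$$\|\Lambda f\|^2\le C\|f\|^2+C\int_0^1\|(e^{-is(P_0-\lambda)/\eta}-1)f\|^2\,\frac{ds}{s^2}.$$
For $f$ in the range of $\psi_\lambda$, the norm under the integral is at most $(Cs+\|\ucal(s\tau^5,0)-1\|)\|f\|$. We bound $\|\ucal(s\tau^5,0)-1\|$ by $s\|W_u\|_{L^\infty}/\h$ when $s\le\h^2$. For larger $s$ it is $\prec s^{1/2}$ by Lemma \ref{dyson}. This gives the first claim.

Next, let $\Pi$ be the spectral projector of $P_0$ for an interval of length $\h$. Each $f$ in its range can be written as $\int_{|s|\le T/2}\zeta(s)U_0(s)f'ds$, with $\|\zeta\|_{L^2}\le C$ and $\|f'\|\le C\|f\|$. So $\|\one_B\chi\Pi\|^2\le C\ell$ by Lemma \ref{free}(ii). Summing over $O(1/\h)$ such intervals with the weight $\Lambda^{-2}$ gives the second claim.

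The first bound in (ii) follows from (\ref{weights}). Its adjoint, with $\ell=\h/(\tau r)$, gives the bound for packets.

(iii) By (\ref{weights}),
$$\E\|\Lambda^{-1}\chi W_u\phi_\h\|^2=\int\|\Lambda^{-1}\chi w_y\phi_\h\|^2dy\le C\sigma\tau^{-5}\delta\int\|w_y\phi_\h\|^2dy\prec\eta^2 .$$
Using (G3), (\ref{weights}) and $\|(P_0-E)\phi_\h\|\le\h$, we get $\|\psi_\lambda(H-E)\phi_\h\|\prec\eta$. This proves (iii) when $|\lambda-E|\ge C\eta$. Otherwise (iii) is trivial.
\end{proof}

Let $\delta_x\in\hcal$ represent evaluation at $x$, and let $\lambda\in\ical'$. Part (i) and a partition of unity in the frequency variable give
\begin{equation}\label{packets}
\psi_\lambda\delta_x\equiv\sum_\nu\psi_\lambda b_\nu .
\end{equation}
Here the $b_\nu$ are deterministic packets at $cr$-separated points $\rho_\nu$ of $T_x^*M\cap p_0^{-1}(\lambda)$. Part (i) also shows that $\chi\psi_\lambda\equiv\psi_\lambda$.

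\subsection{The propagator along one trajectory}
To each $\rho\in p_0^{-1}(\ical')$ we associate
$$\gamma_\rho(s)=\pi G^s\rho,\qquad\Sigma=\{G^s\rho:|s|\le\tau^4\},\qquad\Omega(s)=B(\gamma_\rho(s),C\tau^4),$$
with $C$ large. In the rest of this section the cutoffs $A_k$ refer to this $\Sigma$. We write $\ucal^\rho$, $X_1^\rho$ and $Y_y^\rho$ for the objects attached to this $\Omega$. Both parts of Lemma \ref{local} apply. A packet $b$ at $\rho$ satisfies $U_0(s')b\equiv A_1U_0(s')b$ for $|s'|\le\tau^4$. Hence (\ref{fourier}) gives
\begin{equation}\label{tube}
U_0(-s)\psi_\lambda U(s)b\equiv\int_{|s'|\le\tau^4}\alpha(s')\,\ucal^\rho(s,-s')U_0(s')b\,ds',
\end{equation}
and applying $A_2$ to this vector changes it only by $O_\prec(\h^\infty)$.

\begin{lem}\label{damping}
For each interval $J$ with $|J|\asymp\tau$ there is a number $\Gamma_J\asymp\sigma^2\tau$ such that
$$\|(\E\,\ucal^\rho(J)-1+\Gamma_J)A_k\|+\|A_k(\E\,\ucal^\rho(J)-1+\Gamma_J)\|\prec\tau^{3/2}.$$
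\end{lem}

\begin{proof}
By Lemmas \ref{local} and \ref{dyson}, we may replace $\E\,\ucal^\rho(J)-1$ by
$$\E X_2(J)=-\iint_{s'<s}U_0(-s')K(s-s')U_0(s')\,ds\,ds',\qquad K(\ell)=\int Y_y(\ell)Y_y(0)\,dy,$$
where $s,s'\in J$. By Lemma \ref{free}(i), $K(\ell)=O(\h^\infty)$ for $C\delta\le\ell\le T$.

For $0\le\ell\le C\delta$ we use symbols with $|\partial_x^\gamma\partial_\xi^{\gamma'}a|\le C\delta^{-|\gamma|}$. Products in this class have expansions in powers of $\h/\delta$, and $\frac i\h[P_0,\Op(a)]=\Op(H_{p_0}a)+O(\h/\delta^2)$. Composition with $G^\ell$ preserves the class, since all $\xi$-derivatives of $\pi G^\ell$ are $O(\delta)$. Integrating the commutator formula over a time $\ell\le C\delta$, we find
$$Y_y(\ell)Y_y(0)=\h^{-2}\Op\big(\chi_0(p_0)^4\,(w_y\circ\pi G^\ell)\,w_y\big)+O\big(\sigma^2\delta^{-n-1}\,\h/\delta\big).$$
Modulo $O(\h^\infty)$, the kernel of the error is supported in $B(y,C\delta)\times B(y,C\delta)$. So integration in $y$ multiplies the error bound by $O(\delta^n)$. Freezing the metric on balls of radius $C\delta$ makes a relative error $O(\delta)$ in the symbol class. Therefore
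$$K(\ell)=\sigma^2\delta^{-1}\Big[\Op\big(\chi_0(p_0)^4\,q_1(2\ell|\xi|_g/\delta)\big)+O(\tau^8)\Big],$$
where $q_1(|z|)=\int_{\R^n}q(|y|^2)q(|y-z|^2)\,dy\ge0$.

Let $\Gamma=\chi_0(p_0)^4(2|\xi|_g)^{-1}\int_0^\infty q_1$. This symbol is independent of $\h$ and positive on $p_0^{-1}(\ical')$. We integrate in $\ell$ and apply Egorov's theorem. The times $s'$ within $C\delta$ of the end of $J$ contribute $O(\sigma^2\delta)$, so
$$\E X_2(J)=-\sigma^2\Op\Big(\int_J\Gamma\circ G^s\,ds\Big)+O(\sigma^2\tau^8).$$
The symbol of $A_k$ is supported within $O(\tau^4)$ of $\rho$. The lemma follows with $\Gamma_J=\sigma^2\int_J\Gamma(G^s\rho)\,ds$.
\end{proof}

\subsection{Short times}
We call a compact set of positive times \emph{good} if there is $C$, independent of $\kappa$, such that for every $\psi$
\begin{equation}\label{good}
\|\psi_\lambda U(t)b\|_{L^2(B(y,\delta))}\prec\tau^{-C}\,\delta^{\frac n2}\,\h^{-\frac{n-1}2}.
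\end{equation}
This must hold uniformly for $t$ in the set, $y\in M$, $\lambda\in\ical'$ and packets $b$ of energy $\lambda$.

If $\beta\le1/2$, then $r=\tau^{-3}\delta$, and every compact set of positive times is good. To see this, write $\psi_\lambda U(t)b\equiv\chi\tilde\psi_\lambda U(t)\psi_\lambda b$ and use both bounds of Lemma \ref{windows}(ii). For $\beta>1/2$ the wave must actually spread.

\begin{prop}\label{short}
If $\beta>1/2$, then every compact subset of $(0,T]$ is good.
\end{prop}

\begin{proof}
Let $b$ be a packet at $\rho$. We evaluate $\psi_\lambda U(t)b$ at a point $x$ by means of (\ref{packets}). By (\ref{tube}), only packets within $O(r)$ of the arc $G^t\Sigma$ contribute. By Lemma \ref{free}(i) there are $O(1)$ of these over $x$. So it suffices to show, for every packet $b'$, that
\begin{equation}\label{goal}
|\langle\psi_\lambda U(t)b,b'\rangle|\prec\tau^{-C}\h^{-\frac{n-1}2}.
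\end{equation}
Independence enters through the following consequence of Lemma \ref{free}(i):
\begin{equation}\label{disjoint}
\Omega(s)\cap\Omega(s')=\emptyset\qquad\text{for }\tau^3\le|s-s'|\le2T .
\end{equation}

\smallskip
\noindent\emph{Step 1: the middle third.} Put
\begin{align*}
f&=\int_{|s|\le\tau^4}\alpha(s)\,\ucal^\rho(t/3,-s)U_0(s)b\,ds,\\
v&=\int_{|s|\le\tau^4}\tilde\alpha(s)A_2\,\ucal^\rho(2t/3,t-s)U_0(s-t)b'\,ds .
\end{align*}
By Lemma \ref{local},
$$f\equiv U_0(-t/3)U(t/3)\psi_\lambda b,\qquad v\equiv A_2U_0(-2t/3)U(-t/3)\tilde\psi_\lambda b' .$$
Since $r=\tau^{-3}\h/\delta$, Lemma \ref{windows}(ii) gives
\begin{equation}\label{fv}
\|f\|\,\|v\|\prec\tau^{-C}\delta^{-(n-1)} .
\end{equation}
Fix an integer $K$ with $\tau^{K/2}\le\h^n$. Divide $[t/3,2t/3]$ into equal consecutive intervals $I_1,\dots,I_K$, and let $\vcal_k=\ucal^\rho(I_k)A_2$. By Lemma \ref{local} the cutoffs can be inserted with negligible error, so
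\begin{equation}\label{middle}
\langle\psi_\lambda U(t)b,b'\rangle\equiv\langle\vcal_K\cdots\vcal_1f,v\rangle .
\end{equation}

\smallskip
\noindent\emph{Step 2: extracting two collisions.} Fix $k$, and let $I^-$ and $I^+$ be the earlier and later halves of $I_k$. Divide $I^+$ into $L\asymp1/\tau$ blocks $J_1<\dots<J_L$ of length $\asymp\tau$, leaving gaps of length $\tau^3$ between the blocks and at both ends. Put $\ucal_j=\ucal^\rho(J_j)$, $X_j^+=X_1^\rho(J_j)$ and $\ucal_{>j}=\ucal_L\cdots\ucal_{j+1}$. The $\ucal_j$ are independent by (\ref{disjoint}). Lemma \ref{dyson}, applied to the gaps, gives
$$\ucal^\rho(I^+)=\ucal_L\cdots\ucal_1+O_\prec(\tau^{1/2}).$$
With $c_j^+=\prod_{i<j}(1-\Gamma_{J_i})\in(0,1]$ we have the telescoping identity
$$\ucal_L\cdots\ucal_1=c_{L+1}^++\sum_jc_j^+\,\ucal_{>j}\,(\ucal_j-1+\Gamma_{J_j}).$$
Here $c_{L+1}^+\le e^{-c\sigma^2}=O(\h^\infty)$. Decompose
$$\ucal_j-1+\Gamma_{J_j}=X_j^++R_j+(\E\,\ucal_j-1+\Gamma_{J_j}),$$
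where $\E R_j=0$ and $R_j=O_\prec(\tau)$. The terms $c_j^+\ucal_{>j}R_j$, taken in decreasing order of $j$, are martingale differences. By (G2) their sum is $O_\prec(\tau^{1/2})$. By Lemma \ref{damping}, the last terms contribute $O_\prec(L\tau^{3/2})$ after multiplication by $A_4$. Thus
$$\ucal^\rho(I^+)A_4=\gcal^+A_4+O_\prec(\tau^{1/2}),\qquad\gcal^+=\sum_jc_j^+\,\ucal_{>j}X_j^+ .$$

We divide $I^-$ in the same way and telescope from the other side. This gives
$$A_4\,\ucal^\rho(I^-)=A_4\gcal^-+O_\prec(\tau^{1/2}),\qquad\gcal^-=\sum_ic_i^-X_i^-\,\ucal_{<i}.$$
Here $X_i^-$ is the first Dyson term of the $i$th block of $I^-$, the operator $\ucal_{<i}$ is the product over the earlier blocks, and $c_i^-\in(0,1]$ is the product of the $1-\Gamma_J$ over the later blocks.

The operator $\ucal_{<i}$ is a propagator $\ucal^{\Omega'}$, with $\Omega'(s)$ empty in the gaps. So (\ref{local1}) and (\ref{jump}) give $A_4^2\gcal^-A_2\equiv\gcal^-A_2$. Likewise $A_4^2\ucal^\rho(I^-)A_2\equiv\ucal^\rho(I^-)A_2$. Multiplying the two approximations, we obtain
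\begin{equation}\label{split}
\vcal_k=\gcal_k+\ecal_k,\qquad\gcal_k=\sum_{i,j}c_i^-c_j^+\,\ucal_{>j}X_j^+X_i^-\,\ucal_{<i}A_2,\qquad\|\ecal_k\|\prec\tau^{1/2}.
\end{equation}
Both $\vcal_k$ and $\ecal_k$ depend only on the noise in $\bigcup_{s\in I_k}\Omega(s)$.

\smallskip
\noindent\emph{Step 3: two collisions spread any wave.} Let $J\subset I^+$ and $J'\subset I^-$ be the blocks of $X_j^+$ and $X_i^-$. They are at least $\tau^3$ apart. Consider the operator
$$L^2(J'\times B(y',\delta))\to L^2(J\times B(y,\delta))$$
with kernel $(\chi^2U_0(s-s'))(x,x')$. By Lemma \ref{free}(iii) and Schur's test in $(x,x')$, its norm is at most $C\delta^n(\h\tau^3)^{-\frac{n-1}2}$. So for fixed vectors $f',v'$,
$$|\langle Y_y^\rho(J)Y_{y'}^\rho(J')f',v'\rangle|^2\le C\sigma^4\delta^{-2}(\h\tau^3)^{1-n}\,m_{y',J'}(f')\,m_{y,J}(v').$$
The two blocks use disjoint noise. Hence the integral of the left side in $(y,y')$ equals $\E|\langle X_j^+X_i^-f',v'\rangle|^2$. By (\ref{mass}) and (G3),
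\begin{equation}\label{two}
|\langle X_j^+X_i^-f',v'\rangle|\prec\tau^{-C}(\delta^2/\h)^{\frac{n-1}2}\|f'\|\,\|v'\| .
\end{equation}
By conditioning, this remains true for random $f',v'$ that are independent of the noise used by the two blocks.

Finally, expand (\ref{middle}) by means of
$$\vcal_K\cdots\vcal_1=\ecal_K\cdots\ecal_1+\sum_{k=1}^K\vcal_K\cdots\vcal_{k+1}\,\gcal_k\,\ecal_{k-1}\cdots\ecal_1 .$$
The first term is $O_\prec(\h^n)$. By (\ref{split}), the others give $O(\tau^{-2})$ inner products of the form (\ref{two}), with
$$f'=\ucal_{<i}A_2\,\ecal_{k-1}\cdots\ecal_1f,\qquad v'=(\vcal_K\cdots\vcal_{k+1}\,\ucal_{>j})^*v .$$
These vectors involve only times at distance at least $\tau^3$ from both blocks. They have the required independence by (\ref{disjoint}), and $\|f'\|\|v'\|\prec\|f\|\|v\|$. Now (\ref{fv}) and (\ref{two}) give (\ref{goal}).
\end{proof}

\subsection{Averaging over one ball}\label{ball}
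Fix any $t_*>0$ and $\rho_0=(x_0,\xi_0)\in p_0^{-1}(\ical')$. Trajectories of energy $\lambda$ are reparametrized geodesics of the Jacobi metric $(\lambda-V)g$. So only finitely many times $s\in(0,t_*]$ are conjugate to $0$ along $\gamma_{\rho_0}$. At all other times, the map $(s,\xi)\mapsto\pi G^s(x_0,\xi)$, with $\xi$ on the energy sphere, is a local diffeomorphism at $(s,\xi_0)$.

Choose a point $z\in\gamma_{\rho_0}((0,t_*))$ that is not visited at time $0$, at time $t_*$, or at any of these conjugate times. It is visited at finitely many times $s_1<\dots<s_m$ in $(0,t_*)$. Choose a smooth function $\theta$ with $\theta(z)=0$ and $d\theta(\dot\gamma_{\rho_0}(s_l))\ne0$ for all $l$, the sign being positive for $l=1$.

Next choose, in this order, small disjoint closed intervals $I_l\subset(0,t_*)$ centered at the $s_l$, a small ball $D$ centered at $z$, a small $c_0>0$, and a small neighborhood $\mathcal O$ of $\rho_0$ in $p_0^{-1}(\ical')$. We can arrange that $I_l\subset(2c_0,t_*-2c_0)$ and that the following hold for $\rho,\rho'\in\mathcal O$.

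\smallskip
(a) We have $d(\gamma_\rho(s),D)\ge c_0$ for all $s\in[0,t_*+2c_0]$ outside the middle halves of the $I_l$.

(b) On each $I_l$, the function $\theta\circ\gamma_\rho$ has derivative at least $c_0$ in modulus and takes all values in $[-c_0,c_0]$. Where it takes these values, $B(\gamma_\rho(s),c_0)\subset D$.

(c) If $\rho,\rho'$ have the same base point and the same energy, and $s,s'$ lie within $c_0$ of the same $I_l$, then $d(\gamma_\rho(s),\gamma_{\rho'}(s'))\ge c_0\,d(\rho,\rho')$.

\smallskip
\noindent None of these choices depends on $\h$ or $\kappa$.

\begin{lem}\label{mean}
For $\rho\in\mathcal O$ and $|t-t_*|\le2c_0$ we have $\E_D[\,\ucal(t,0)A_1]\equiv0$.
\end{lem}

\begin{proof}
For the $\asymp1/\tau$ integers $j$ with $[j\tau,(j+1)\tau]\subset[-c_0,c_0]$, let
\begin{align*}
D_j&=D\cap\{j\tau+\tau^3<\theta<(j+1)\tau-\tau^3\},\\
J_j^l&=\{s\in I_l:\ j\tau\le\theta(\gamma_\rho(s))\le(j+1)\tau\}.
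\end{align*}
By (a) and (b), $\Omega(s)$ meets $D_j$ only if $s\in\bigcup_lJ_j^l$. Also $\Omega(s)\subset D_j$ on an interval $\hat J_j^l$, obtained by shortening $J_j^l$ by $O(\tau^3)$ at each end. It is enough to prove the lemma with $\E_D$ replaced by $\E'$, the integration over the noise in $\bigcup_jD_j$.

By Lemma \ref{local} and (\ref{norms}), we may pass to $\ucal^\rho$ and insert $A_2$ at $O(1/\tau)$ times. Thus
$$\ucal(t,0)A_1\equiv B_m\Pi_mB_{m-1}\cdots B_1\Pi_1B_0,$$
where $\Pi_l$ is the time-ordered product over $j$ of the $\ucal^\rho(J_j^l)A_2$. The $B_l$ are bounded and do not depend on the noise in $\bigcup_j D_j$.

Fix an orthonormal basis of $\hcal$. For a matrix attached to the $l$th crossing, let $\sharp$ denote transposition if $\theta\circ\gamma_\rho$ decreases on $I_l$, and the identity otherwise. Expanding in matrix entries loses only a power of $\dim\hcal$. So it suffices to prove that
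\begin{equation}\label{tensor}
\E'\big[\Pi_1^\sharp\otimes\dots\otimes\Pi_m^\sharp\big]\equiv0 .
\end{equation}
In every $\Pi_l^\sharp$ the factors appear in the same order of $j$. By independence, the left side of (\ref{tensor}) is the ordered product of the operators
$$T_j=\E_{D_j}\bigotimes_{l=1}^m\big(\ucal^\rho(J_j^l)A_2\big)^\sharp .$$

Fix $j$. Replacing each $J_j^l$ by $\hat J_j^l$ changes $T_j$ by $O_\prec(\tau^{3/2})$. The unitary operator $\mathbf U=\bigotimes_l\ucal^\rho(\hat J_j^l)^\sharp$ depends only on the noise in $D_j$. So by (\ref{norms}),
$$\|T_j\|\le\|(\E\mathbf U)(A_2\otimes1)\|+O_\prec(\tau^{3/2}).$$
Let $Z_{l,y}$ be $Y_y^\rho(\hat J_j^l)^\sharp$ acting in the $l$th factor. Lemma \ref{dyson} gives $\mathbf U-\E\mathbf U=-i\int\sum_lZ_{l,y}\,u(dy)+O_\prec(\tau)$. Since $\mathbf U$ is unitary,
\begin{align*}
(\E\mathbf U)^*(\E\mathbf U)&=1-\E\big[(\mathbf U-\E\mathbf U)^*(\mathbf U-\E\mathbf U)\big]\\
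&=1-\int\Big(\sum_lZ_{l,y}\Big)^2dy+O_\prec(\tau^{3/2}).
\end{align*}
For fixed $y$ the $Z_{l,y}$ commute, and they are nonnegative because $q\ge0$. Hence $(\sum_lZ_{l,y})^2\ge Z_{1,y}^2$. We compare with the same identity for the first factor alone, and use Lemma \ref{damping}:
$$\|(\E\mathbf U)(A_2\otimes1)\|^2\le\|\E\,\ucal^\rho(\hat J_j^1)A_2\|^2+O_\prec(\tau^{3/2})\le1-c\sigma^2\tau .$$
So with probability $1-O(\h^\infty)$ we have $\|T_j\|\le1-c'\sigma^2\tau$ for all $j$. Then $\prod_j\|T_j\|\le e^{-c''\sigma^2}$, which proves (\ref{tensor}).
\end{proof}

\subsection{Induction on time}

\begin{prop}\label{step}
Let $t_*>0$, and suppose that every compact subset of $(0,t_*)$ is good. There are $C$ and a neighborhood of $t_*$, both independent of $\kappa$, with the following property. Let $v\in\hcal$ and $\ncal\ge\h^n$ be deterministic, with $\|v\|\le\h^{-n}$ and $\|\psi_\lambda v\|\prec\ncal$. Then
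$$|(\psi_\lambda U(t)v)(x)|\prec\tau^{-C}(\delta/\h)^{\frac{n-1}2}\,\ncal,$$
uniformly for $x\in M$, $\lambda\in\ical'$ and $t$ in that neighborhood.
\end{prop}

\begin{proof}
The operator $H$ commutes with complex conjugation, so functions of $H$ have symmetric kernels. By (\ref{packets}),
$$(\psi_\lambda U(t)v)(x)=\langle\psi_\lambda U(t)\delta_x,\bar v\rangle\equiv\sum_\nu\langle\psi_\lambda U(t)b_\nu,\bar v\rangle .$$
Also $\|\psi_\lambda\bar v\|=\|\psi_\lambda v\|$. Cover $p_0^{-1}(\ical')$ by finitely many sets $\mathcal O$ as in Section \ref{ball}, and sort the packets accordingly. It suffices to bound
$$F=\langle\psi_\lambda U(t)f,\bar v\rangle,\qquad|t-t_*|\le c_0,$$
where $f$ is a sum of packets $b_\nu$ with all $\rho_\nu$ in one set $\mathcal O$. By (\ref{fourier}) and Lemma \ref{mean}, $\E_DF\equiv0$. In view of (G4), it remains to estimate $\partial_yF$ for $y\in D$.

Duhamel's formula gives
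$$\partial_yU(t')=-\frac i\h\,U(t')\int_0^{t'}U(-s)\,\chi w_y\chi\,U(s)\,ds .$$
Choose a fixed smooth function $0\le\zeta\le1$, supported in $\bigcup_lI_l$ and equal to $1$ on the middle halves. By (a), (\ref{support}) and Lemma \ref{local}, we have $w_y\chi U(s)f\equiv0$ at the times $s\in[0,t_*+2c_0]$ where $\zeta(s)\ne1$. Together with (\ref{fourier}), this gives
$$\partial_yF\equiv-\frac i\h\langle U(t)\psi_\lambda Z_yf,\bar v\rangle,\qquad Z_y=\int\zeta(s)\,U(-s)\,\chi w_y\chi\,U(s)\,ds .$$
In an eigenbasis of $H$, the entry of $Z_y$ between eigenvalues $E'$ and $E''$ contains the factor $\hat\zeta((E''-E')/\h)$. Since $\eta/\h=\tau^{-5}$, it follows that $\psi_\lambda Z_y\equiv\psi_\lambda Z_y\tilde\psi_\lambda$. Hence
\begin{equation}\label{gradient}
\partial_yF\equiv-\frac i\h\int\zeta(s)\,\langle w_yf_s,v_s\rangle\,ds,\qquad f_s=\tilde\psi_\lambda U(s)f,\quad v_s=\chi U(s-t)\psi_\lambda\bar v .
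\end{equation}

By (\ref{tube}) and (\ref{support}), the packet $b_\nu$ contributes to $f_s$ on $B(y,\delta)$ only if $d(y,\gamma_{\rho_\nu}(s'))=O(r)$ for some $s'$ with $|s'-s|\le\tau^4$. By (c) this happens for $O(1)$ values of $\nu$. The set $\supp\zeta$ is good by hypothesis. Therefore
$$\sup_{y\in M}\int\zeta(s)\|f_s\|^2_{L^2(B(y,\delta))}\,ds\prec\tau^{-C}\delta^n\h^{1-n};$$
the supremum reduces to a maximum over a $\delta$-net. On the other hand,
$$\iint\zeta(s)\|v_s\|^2_{L^2(B(y,\delta))}\,ds\,dy\le C\delta^n\|\psi_\lambda\bar v\|^2\prec\delta^n\ncal^2 .$$
Since $\h^{-1}\|w_y\|_{L^\infty}\le C\sigma\delta^{-\frac{n+1}2}$, the Cauchy--Schwarz inequality in (\ref{gradient}) yields
$$\int_D|\partial_yF|^2dy\prec\tau^{-C}\,\delta^{-n-1}\cdot\delta^n\h^{1-n}\cdot\delta^n\ncal^2=\tau^{-C}(\delta/\h)^{n-1}\ncal^2 .$$
Now (G4) completes the proof.
\end{proof}

\begin{cor}\label{allgood}
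Every compact subset of $(0,\infty)$ is good.
\end{cor}

\begin{proof}
We may assume that $\beta>1/2$. Let $t_*$ be the supremum of the $t$ for which all compact subsets of $(0,t)$ are good. By Proposition \ref{short}, $t_*\ge T$. Suppose that $t_*$ is finite. We apply Proposition \ref{step} to a packet $v=b$, with $\ncal=\tau^{-3}(r/\h)^{\frac{n-1}2}$ from Lemma \ref{windows}(ii). Since $\delta r=\tau^{-3}\h$, we get $|(\psi_\lambda U(t)b)(x)|\prec\tau^{-C}\h^{-\frac{n-1}2}$ for $t$ near $t_*$. This implies (\ref{good}) near $t_*$, a contradiction.
\end{proof}

We now finish the proof of Theorem \ref{main}. By complex conjugation we may assume that $t>0$. Choose $\psi$ with $\sum_{k\in\Z}\psi(\cdot-k)=1$, so that
$$U(t)\phi_\h=\sum_{\lambda\in E+\eta\Z}\psi_\lambda U(t)\phi_\h .$$
When $\|W_u\|_{L^\infty}\le1$, only $\lambda$ in a bounded set contribute. The terms with $\lambda\notin\ical'$ are negligible by Lemma \ref{windows}(i). To the others we apply Proposition \ref{step}, with $\ncal=\langle(\lambda-E)/\eta\rangle^{-1}$ from Lemma \ref{windows}(iii). These numbers sum to $O(\log(1/\h))$. Thus
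$$|(U(t)\phi_\h)(x)|\prec\h^{-C\kappa}(\delta/\h)^{\frac{n-1}2},$$
uniformly in $x$. The gradient of a unit vector of $\hcal$ is bounded by a power of $\h^{-1}$. So a union bound over a net of polynomial size gives the same estimate for $\|U(t)\phi_\h\|_{L^\infty}$. By (\ref{truncate}) it holds for $\|\phi_\h^{(u)}\|_{L^\infty}$. Since $C$ does not depend on $\kappa$, we can take $C\kappa<\epsilon$, and (\ref{mainbound}) follows. \qed

\section{The case of deformations independent of $\h$}\label{fixed}

We prove Theorem \ref{smooth} by treating $u$ as the output variable and $x$ as a parameter, as in \cite{ET}. The eigenfunctions are microlocalized on the compact set $p_0^{-1}(E)$. By a partition of unity, it suffices to treat $A\phi_\h$ for $u$ near a point $u_0$, where $A$ is a cutoff to a small neighborhood of a point $\rho_0\in p_0^{-1}(E)$.

Take coordinates $y$ near $\pi\rho_0$. There is a Lagrangian plane at $\rho_0$ transverse both to the fiber and to the kernel of $d(\pi G_{u_0}^t)$. So there is a quadratic form $R(y)$ for which
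$$x(y,\xi,u)=\pi G_u^t(y,\xi+dR(y))$$
is locally a diffeomorphism in $y$. The flow then has a generating function $S(x,\xi,u)$ with
\begin{equation}\label{generating}
\partial_\xi S(x(y,\xi,u),\xi,u)=y,\qquad\det\partial_x\partial_\xi S\ne0 .
\end{equation}
The propagator is a Fourier integral operator associated with $G_u^t$ and depending smoothly on $u$. Up to a factor of modulus one and a uniform error $O(\h^\infty)$, we thus have
$$(e^{-itP_u/\h}A\phi_\h)(x)=(2\pi\h)^{-\frac n2}\int e^{iS(x,\xi,u)/\h}a(x,\xi,u;\h)\,f_\h(\xi)\,d\xi .$$
Here $f_\h$ is the unitary semiclassical Fourier transform of $e^{-iR/\h}A\phi_\h$, so $\|f_\h\|=O(1)$.

Differentiating (\ref{generating}) in $u$ gives $\partial_u\partial_\xi S=-(\partial_x\partial_\xi S)\,\partial_ux$, which has rank $n$ by hypothesis. Split $u=(u',u'')$ so that $\det\partial_{u'}\partial_\xi S\ne0$. H\"ormander's theorem bounds the $L^2(du')$ norm by $C\|f_\h\|$, uniformly in $x$ and $u''$. Integration in $u''$ gives the stated bound.

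It remains to check the two examples. Hamilton's equations give
$$\partial_u\,\pi G_u^t(x,\xi)=2t\,g^{-1}\partial_u\omega_u(x)+O(t^2).$$
When $\omega_u=0$ they give
$$\partial_u\,\pi G_u^t(x,\xi)=-t^2g^{-1}\partial_u\,dV_u(x)+O(t^3).$$
In each of the two cases the leading term has rank $n$. By compactness, the hypothesis holds for small $t\ne0$. \qed

\medskip
Such electric families exist on every $M$. One can take $V_u=V+\langle u,\iota(x)\rangle$ for any immersion $\iota:M\to\R^k$.

\section{Some examples}\label{examples}

Let $M=S^n\subset\R^{n+1}$ be the round sphere, with $V=0$. Consider the normalized highest weight harmonics
$$\phi_\h=c_l\,(z_1+iz_2)^l,\qquad\h^{-2}=l(l+n-1).$$
These are Gaussian beams. For each $\epsilon>0$ they are microlocalized, modulo $O(\h^\infty)$, within distance $\h^{1/2-\epsilon}$ of a closed orbit $\Sigma\subset p_0^{-1}(1)$. This orbit lies over the great circle $\gamma=\{z_1^2+z_2^2=1\}$.

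\subsection{Optimality of the exponent}

\begin{prop}\label{sharp}
Let $P_u$ be as in Definition \ref{potential} with $\beta\ge1/2$, and let $t\in\R$ and $\epsilon>0$. With probability $1-O(\h^\infty)$, the highest weight harmonics satisfy
$$\|\phi_\h^{(u)}\|_{L^\infty}\ge\h^{-\frac{(n-1)(1-\beta)}2+\epsilon}.$$
\end{prop}

\begin{proof}
Use the cutoffs $A_k$ attached to $\Sigma$. Then $\phi_\h\equiv A_1\phi_\h$. By (\ref{truncate}) and Lemma \ref{local}, $\phi_\h^{(u)}\equiv U_0(t)A_2\,\ucal(t,0)\phi_\h$. Since $\Sigma$ is invariant under the flow, all but a negligible part of the mass of $\phi_\h^{(u)}$ lies within $Cr$ of $\gamma$. This tube has volume $O(r^{n-1})$, and $r=\h^{1-\beta-3\kappa}$. So $\|\phi_\h^{(u)}\|_{L^\infty}\ge c\,r^{-\frac{n-1}2}$, and we take $\kappa$ small.
\end{proof}

\subsection{Deformations independent of $\h$}
Now let $P_u$ be any family of the form considered in Theorem \ref{smooth}. By Egorov's theorem, $\phi_\h^{(u)}$ is $O(\h^\infty)$ outside the $C\h^{1/2-\epsilon}$-neighborhood of the closed curve $\pi G_u^t(\Sigma)$, uniformly in $u\in\mathcal B$. This has two consequences.

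First, $\|\phi_\h^{(u)}\|_{L^\infty}\ge c_\epsilon\h^{-\frac{n-1}4+\epsilon}$ for every $u$ and every $\epsilon>0$. So Corollary \ref{sarnak} cannot be obtained from a smooth family independent of $\h$.

Second, for small $t$ all these curves lie within distance $1/2$ of $\gamma$. Hence
$$\int_{\mathcal B}|\phi_\h^{(u)}(x)|^2du=O(\h^\infty)\qquad\text{whenever }d(x,\gamma)\ge1 .$$
This applies to the family $\omega_u=\sum_{j=1}^{n+1}u_j\,dz_j$, which is admissible in the sense of \cite[Definition 1.1]{ET}. The lower bound in \cite[Theorem 1.2]{ET} therefore needs a further hypothesis on the eigenfunctions.

\end{document}
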